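\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand\h{\mathcal H}
\newcommand\bp{\mathcal B_p(\mathcal H)}
\newcommand\upe{U_p(\mathcal H)}
\newcommand\oo{\mathcal O}
\newcommand\g{\mathcal G}
\newcommand\A{\mathcal A}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\inj{inj}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\diag{diag}

\begin{document}

\title{Sharp minimality radii and a Hopf--Rinow theorem for homogeneous spaces of the $p$-Schatten unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $1<p<\infty$ and let $\oo$ be a homogeneous space of the $p$-Schatten unitary group, with the quotient Finsler metric. We study when the curve $\delta(t)=e^{tz}\cdot x$, $0\le t\le1$, generated by a minimal lifting $z$, has minimal length. We prove that it does if
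$$
\|z\|_p\le \tfrac12\min\{\rho,\,2^{1/p}\pi\},
$$
where $\rho$ is an invariant of the isotropy group, and that both terms of the minimum are optimal. For the unitary orbit of a self-adjoint operator the bound is $2^{1/p}\pi/2$. In these orbits, the condition $\|z\|\le\pi/2$ on the \emph{operator} norm always suffices if and only if $p\ge\pi/2$. For $p\ge2$ it suffices that the spectrum of $z$ has diameter at most $\pi$. We also prove that any two points of a unitary orbit are joined by a minimal curve, and that this fails for general homogeneous spaces. This answers a question of Andruchow, Larotonda and Recht.
\end{abstract}

\section{Introduction}

Fix an infinite dimensional complex Hilbert space $\h$ and a real number $1<p<\infty$. We write $\bp$ for the Schatten ideal, with norm $\|a\|_p=\Tr(|a|^p)^{1/p}$, and $\bp_h$, $\bp_{ah}$ for its hermitian and skew-hermitian parts. The operator norm is $\|\ \|$. The group
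$$
\upe=\{u \hbox{ unitary}: u-1\in\bp\}
$$
is a Banach-Lie group with Lie algebra $\bp_{ah}$.

Let $\oo$ be a manifold with a smooth transitive action of $\upe$, such that the maps $\pi_x(u)=u\cdot x$ are submersions. Fix $x\in\oo$, and call $G$ its isotropy group and $\g=\ker(d\pi_x)_1$ the Lie algebra of $G$. The norm
$$
\|X\|_x=\inf\{\|z\|_p: z\in\bp_{ah},\ (d\pi_x)_1(z)=X\}
$$
defines an invariant Finsler metric on $\oo$. Its length functional, on piecewise $C^1$ curves, is denoted by $L$, and its distance by $d$. The infimum is attained at exactly one $z$, the \emph{minimal lifting} of $X$. Put
$$
\delta_z(t)=e^{tz}\cdot x,\qquad t\in[0,1].
$$
A curve is \emph{minimal} if its length is the distance between its endpoints. It is \emph{uniquely minimal} if, in addition, every minimal curve with those endpoints is a monotone reparametrization of it. The \emph{injectivity radius} $\inj(\oo)$ is the supremum of the $r$ such that $\delta_z$ is uniquely minimal for all minimal liftings with $\|z\|_p<r$.

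This setting is due to Andruchow, Larotonda and Recht \cite{alr}. Their main theorem is the estimate $\inj(\oo)\ge\pi/4$ for $p$ an even integer, and their main open problem is whether two given points can be joined by a minimal curve. Our results on the first question involve the numbers
$$
R_p=2^{1/p}\,\frac{\pi}{2},\qquad \rho=\inf\{\|y\|_p:\ y\in\bp_{ah},\ e^y\in G,\ y\notin\g\}.
$$
Note that $\rho$ does not depend on $x$, and that $\rho>0$ because $G$ is a Banach-Lie subgroup. For every $\oo$ and every $1<p<\infty$ we prove (Theorem \ref{radius}):
\begin{enumerate}
\item $\inj(\oo)\ge\min\{\rho/2,R_p\}$, and points at distance less than this minimum are joined by a unique minimal curve.
\item If $\rho<2R_p$, then $\inj(\oo)=\rho/2$.
\end{enumerate}
In particular the estimate of \cite{alr} requires $\rho\ge\pi/2$, a hypothesis which is implicit in its proof (Remark \ref{small}).

We say that $\oo$ has \emph{associative isotropy} if $G=\{v\in\upe: v-1\in\A\}$ for a closed complex $*$-subalgebra $\A$ of $\bp$. Then $\g=\A_{ah}$. The main example is the unitary orbit $\oo_A=\{uAu^*:u\in\upe\}$ of a bounded self-adjoint operator $A$, with its quotient manifold structure; here $\A=\{y\in\bp: yA=Ay\}$. For spaces with associative isotropy we obtain the following.
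\begin{enumerate}
\setcounter{enumi}{2}
\item $\inj(\oo)\ge R_p$, with equality for $\oo_A$ whenever $A$ has at least two distinct eigenvalues (Corollary \ref{orbits}).
\item If $p\ge2$ and the spectrum of a minimal lifting $z$ has diameter at most $\pi$, then $\delta_z$ is minimal, however large $\|z\|_p$ is (Theorem \ref{spectral}).
\item If $p\ge\pi/2$, the same conclusion holds when $\|z\|\le\pi/2$. For every $p<\pi/2$ this is false in some unitary orbit (Theorem \ref{spectral} and Proposition \ref{threshold}).
\item For every $1<p<\infty$, any two points of $\oo$ are joined by a minimal curve (Theorem \ref{hopf}). This fails for general isotropy groups (Remark \ref{nohopf}).
\end{enumerate}

The closest earlier result is a recent theorem of Larotonda \cite{lar26} on quotients of $U(n)$ by the unitary group of a $*$-subalgebra. It holds for every normalized unitarily invariant norm, and gives minimality when that norm of $z$ is less than $\pi/2$. Uniqueness and the infinite dimensional case are left open there, and it is observed that for $p=2$ the projective line has radius $\pi/\sqrt2$. We treat only Schatten norms. For these, items 3--5 improve that theorem also for matrices, since $M_n(\mathbb C)\subset\bp$. For the Finsler metric of the operator norm, the radius $\pi/2$ is due to Dur\'an, Mata-Lorenzo and Recht \cite{dmr}. Items 1 and 2 are an analogue of Klingenberg's lemma, and the Riemannian injectivity radius of full flag manifolds can be found in \cite{garnier}. The Hopf--Rinow theorem is false for general infinite dimensional manifolds \cite{atkin}. Minimal curves with given endpoints were known to exist in the orbit of a projection \cite{al}, and were studied for nearby points and finite dimensional $\g$ in \cite[Section 7]{alr}. See also \cite{hm} for Riemannian Stiefel manifolds of finite frames.

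The paper is organized as follows. Section 2 reduces our problems to minimizing a function on a coset of $G$. Section 3 contains a trace identity, which is our main tool, and a convexity theorem derived from it. Sections 4 and 5 treat the initial values problem, in terms of the $p$-norm and of the spectrum respectively. Section 6 treats the endpoints problem. Section 7 states what remains open for $p<2$, with a partial result.

\section{Lengths and liftings}

The first two lemmas of this section are known; see \cite[Theorem 3.2, Proposition 4.8]{alr} for even $p$, and \cite{alv,lar19} for other norms. We include short proofs which cover $1<p<\infty$.

Let $\varphi(s)=|s|^{p-1}\sgn s$. The space $\bp$ is uniformly convex and uniformly smooth \cite{bcl}. Hence, for $a,h\in\bp_h$,
\begin{equation}\label{smooth}
\|a+h\|_p^p=\|a\|_p^p+p\Tr(\varphi(a)h)+o(\|h\|_p),
\end{equation}
uniformly for $a$ in bounded sets. H\"older's inequality gives $|\Tr(\varphi(a)h)|\le\|a\|_p^{p-1}\|h\|_p$. We call $a\in\bp_h$ \emph{horizontal} if $\Tr(\varphi(a)y)=0$ for all $y\in\g$. By (\ref{smooth}) and convexity, this means that $ia$ is a minimal lifting.

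Every $u\in\upe$ is $e^{ia}$ for a unique $a\in\bp_h$ with $\sigma(a)\subset(-\pi,\pi]$. Put $N(u)=\|a\|_p$. Then $N(e^z)\le\|z\|_p$ for $z\in\bp_{ah}$, with equality if $\|z\|\le\pi$. Since $N(u)^p$ is the trace of a nonnegative continuous function of $u$, Fatou's lemma shows that $N$ is lower semicontinuous for the operator norm.

Suppose that $a\in\bp_h$ and that $\sigma(a)$ lies in an open interval $I$ of length $2\pi$. This is the case if $\sigma(a)\subset(-\pi,\pi]$. Note that $0\in\sigma(a)$. The branch $\log_I$ of the logarithm with arguments in $I$ gives, by holomorphic functional calculus, a smooth local inverse of $\exp:\bp_{ah}\to\upe$ around $ia$. We write $\log$ for the principal branch.

If $a(t)$ is a $C^1$ curve in $\bp_h$, then $e^{-ia}\frac{d}{dt}e^{ia}=ik$ with $k=\int_0^1e^{-isa}\dot a\,e^{isa}ds$. As $\varphi(a)$ commutes with $a$,
\begin{equation}\label{variation}
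\frac{d}{dt}\|a\|_p^p=p\Tr(\varphi(a)k),\qquad\hbox{and thus}\qquad \frac{d^+}{dt}\|a\|_p\le\Big\|\frac{d}{dt}e^{ia}\Big\|_p .
\end{equation}
The inequality also holds where $a=0$, because there $k=\dot a$. We denote by $L_p$ the length of curves in $\upe$, measured with the $p$-norm.

\begin{lem}\label{group}
Let $\beta:[0,1]\to\upe$ be piecewise $C^1$ with $\beta(0)=1$. Then $L_p(\beta)\ge N(\beta(1))$. If equality holds and $\beta(1)=e^z$ with $\|z\|<\pi$, then $\beta$ is a monotone reparametrization of $e^{tz}$.
\end{lem}
\begin{proof}
Put $n(t)=N(\beta(t))$. Around any $t_1$, a local logarithm gives $\beta=e^{ia}$ and $n\le\|a\|_p$, with equality at $t_1$. So $n$ is upper semicontinuous, hence continuous, and by (\ref{variation}) its upper right derivative is at most $\|\dot\beta\|_p$. Thus $n(t)-L_p(\beta|_{[0,t]})$ is nonincreasing, which proves the inequality.

If equality holds, this function vanishes identically. We may assume $z\ne0$. Let $t_0<1$ be the last $t$ such that $\beta(t)=1$ or $-1\in\sigma(\beta(t))$. On $(t_0,1]$ put $ia=\log\beta$. There $\Tr(\varphi(a)k)=\|a\|_p^{p-1}\|k\|_p$, so $k=ca$ with $c(t)\ge0$, by strict convexity. The map $\dot a\mapsto k$ is injective and fixes $a$, hence $\dot a=ca$. Therefore $\beta(t)=e^{s(t)z}$ on $[t_0,1]$, with $0\le s\le1$ nondecreasing. This forces $\beta(t_0)=1$. Then $n(t_0)=0$, and $\beta$ is constant on $[0,t_0]$.
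\end{proof}

The curve $e^{tz}e^{ty}$ has constant speed $\|z+y\|_p$. Consequently
\begin{equation}\label{product}
N(e^ze^y)\le\|z+y\|_p\qquad\hbox{for all } z,y\in\bp_{ah}.
\end{equation}

\begin{lem}\label{coset}
For $u\in\upe$ one has $d(x,u\cdot x)=\inf\{N(w):w\in uG\}$. A minimal curve from $x$ to $u\cdot x$ exists if and only if this infimum is attained. If it is attained at $e^z$ with $\|z\|\le\pi$, then $z$ is a minimal lifting and $\delta_z$ is minimal. If it is attained only there and $\|z\|<\pi$, then $\delta_z$ is uniquely minimal.
\end{lem}
\begin{proof}
Let $\gamma$ join $x$ to $u\cdot x$, and let $\Gamma$ be a piecewise $C^1$ lift with $\Gamma(0)=1$. The nearest point map $Q:\bp_{ah}\to\g$ is continuous, by uniform convexity. Let $v(t)\in\upe$ solve the linear equation $\dot v=-Q(\Gamma^*\dot\Gamma)v$, $v(0)=1$. Since $v\dot v^*\in\g$, the curve $v^*\cdot x$ is constant, that is, $v(t)\in G$. Thus $\beta=\Gamma v$ lifts $\gamma$, and
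$$
\|\dot\beta\|_p=\|\Gamma^*\dot\Gamma-Q(\Gamma^*\dot\Gamma)\|_p=\|\dot\gamma\|_\gamma .
$$
So $L(\gamma)=L_p(\beta)\ge N(\beta(1))$, with $\beta(1)\in uG$. Conversely, if $e^z\in uG$ and $\|z\|\le\pi$, then $L(\delta_z)=\|z-Q(z)\|_p\le\|z\|_p=N(e^z)$. The assertions follow from these two inequalities and the equality case of Lemma \ref{group}.
\end{proof}

Minimizing sequences are asymptotically horizontal, in the following sense.

\begin{lem}\label{almost}
Let $a_n\in\bp_h$ with $\|a_n\|_p\to\mu$, and let $\varepsilon>0$. Suppose that $\|ia_n+y\|_p\ge\mu$ for all $n$ and all $y\in\g$ with $\|y\|_p\le\varepsilon$. Then $\Tr(\varphi(a_n)y)\to0$, uniformly for $y$ in bounded subsets of $\g$.
\end{lem}
\begin{proof}
Let $y\in\g$, $\|y\|_p\le1$ and $0<t\le\varepsilon$. Formula (\ref{smooth}) with $h=\pm ity$ gives
$$
pt\,|\Tr(\varphi(a_n)y)|\le\|a_n\|_p^p-\mu^p+o(t),
$$
uniformly in $n$ and $y$. Let $n\to\infty$, divide by $t$, and let $t\to0$.
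\end{proof}

\section{Convexity in $\upe$}

We compare two operators by the device used in the classical proof of Klein's trace inequality (see \cite{carlen}). Let $a,b\in\bp_h$, and choose orthonormal bases of $\h$ with $a\xi_j=s_j\xi_j$ and $b\eta_l=t_l\eta_l$. For a function $F(s,t)$ put
$$
\Sigma_{a,b}[F]=\sum_{j,l}|\langle\eta_l,\xi_j\rangle|^2F(s_j,t_l).
$$
Then $\Sigma_{a,b}[\,|s|^p]=\|a\|_p^p$ and $\Sigma_{a,b}[\,|t|^p]=\|b\|_p^p$. So the sum converges absolutely if $|F|\le C(|s|^p+|t|^p)$, as will always be the case. Let $m(s)=|s|^{p/2}\sgn s$.

\begin{lem}\label{klein}
If $v=e^{-ia}e^{ib}$, then
\begin{align*}
\Tr(\varphi(a)(v-1))&=\Sigma_{a,b}[\varphi(s)(e^{i(t-s)}-1)],\\
\Tr(\varphi(b)(v-1))&=\Sigma_{a,b}[\varphi(t)(e^{i(t-s)}-1)].
\end{align*}
Moreover $\|m(b)-m(a)\|_2^2=\Sigma_{a,b}[(m(t)-m(s))^2]$.
\end{lem}
\begin{proof}
We have $\langle(v-1)\eta_l,\xi_j\rangle=(e^{i(t_l-s_j)}-1)\langle\eta_l,\xi_j\rangle$. Compute the first trace in the basis $\xi_j$ and the second one in the basis $\eta_l$, expanding each vector in the other basis. The last identity follows from $\langle(m(b)-m(a))\eta_l,\xi_j\rangle=(m(t_l)-m(s_j))\langle\eta_l,\xi_j\rangle$.
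\end{proof}

For $a\in\bp_h$, let $J(a)$ be the convex hull of $\sigma(a)$ and let $\omega(a)$ be its length. This interval contains $0$, and its nonzero endpoints are eigenvalues. Therefore
\begin{equation}\label{spread}
\|a\|\le\omega(a)\le2^{1-1/p}\|a\|_p=\pi\,\|a\|_p/R_p .
\end{equation}
The set $\Omega=\{a\in\bp_h:\omega(a)<\pi\}$ is open and convex. For $a,b\in\Omega$ there is a natural logarithm of $e^{-ia}e^{ib}$, which need not be the principal one.

\begin{lem}\label{branch}
For $a,b\in\Omega$ there is a unique $h=h(a,b)\in\bp_h$ such that $e^{ia}e^{ih}=e^{ib}$ and $\sigma(h)\subset J(b)-J(a)$. It depends smoothly on $(a,b)$, and it satisfies $\omega(h)<2\pi$ and $\|h\|_p\le\|b-a\|_p$.
\end{lem}
\begin{proof}
For a unit vector $\xi$, the number $\langle e^{ia}\xi,\xi\rangle$ lies in the convex hull of the arc $e^{iJ(a)}$. So it is nonzero and has an argument in $J(a)$, and likewise for $b$. If $e^{-ia}e^{ib}\xi=\lambda\xi$, then $\lambda=\langle e^{ib}\xi,\xi\rangle/\langle e^{ia}\xi,\xi\rangle$ has an argument in $J(b)-J(a)$. This compact interval contains $0$ and has length less than $2\pi$. Enclose it in an open interval $I$ of length $2\pi$. Then $ih=\log_I(e^{-ia}e^{ib})$ is the only solution. The same $I$ serves for nearby pairs, which gives smoothness. Finally, apply (\ref{variation}) to the curve $h(ta,tb)$. It starts at $0$, and $e^{-ita}e^{itb}$ has speed $\|b-a\|_p$.
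\end{proof}

The convexity of $N^p$ in the region $\|a\|<\pi/2$ is known for even $p$ \cite{alr,mig} and for matrices \cite{lm}. We need a quantitative version in the larger region $\Omega$. The first step of the proof amounts to Miglioli's theorem \cite{mig} that operator norm balls of radius less than $\pi/2$ are convex, which we check directly.

\begin{teo}\label{convex}
Let $0<\theta<\pi$, let $a,b\in\bp_h$ with $\omega(a),\omega(b)\le\theta$, and let $h=h(a,b)$. Then $e^{ia}e^{i\tau h}=e^{ia_\tau}$, $\tau\in[0,1]$, for a smooth curve $a_\tau$ in $\Omega$ from $a$ to $b$. The function $\|a_\tau\|_p^p$ is convex, and
\begin{equation}\label{monotone}
\Tr\big((\varphi(b)-\varphi(a))h\big)\ge C_\theta\,\|m(b)-m(a)\|_2^2,\qquad C_\theta=\frac{4(p-1)}{p^2}\,\frac{\sin\theta}{\theta}.
\end{equation}
\end{teo}
\begin{proof}
Let $c_0,c_1$ be the midpoints of $J(a),J(b)$, and put
$$
c_\tau=(1-\tau)c_0+\tau c_1,\qquad h_0=h-(c_1-c_0),\qquad w_\tau=e^{-ic_\tau}e^{ia}e^{i\tau h}=w_0e^{i\tau h_0}.
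$$
Then $|c_\tau|\le\theta/2$ and $\|h_0\|\le\theta$. The spectra of $w_0$ and $w_1$ lie in the convex sector $|\arg\lambda|\le\theta/2$. Each $w_\tau$ is diagonalizable. If $w_\tau\xi=\lambda\xi$ with $\xi\neq0$, and $0<\varepsilon\le1/2$, then
$$
\langle(w_{\tau-\varepsilon}+w_{\tau+\varepsilon})\xi,\xi\rangle=2\lambda\,\langle\cos(\varepsilon h_0)\xi,\xi\rangle,\qquad\langle\cos(\varepsilon h_0)\xi,\xi\rangle>0.
$$
So if the spectra of $w_{\tau\pm\varepsilon}$ lie in the sector, then so does that of $w_\tau$. This covers all dyadic $\tau\in[0,1]$, and by continuity all $\tau\in[0,1]$. Hence $a_\tau=-i\log(e^{ia}e^{i\tau h})$ is smooth, and
$$
\sigma(a_\tau)\subset[c_\tau-\theta/2,\,c_\tau+\theta/2]\subset(-\pi,\pi).
$$

By (\ref{variation}), the derivative of $\|a_\tau\|_p^p$ is $p\,g(\tau)$, where $g(\tau)=\Tr(\varphi(a_\tau)h)$. Apply Lemma \ref{klein} to $a_\tau$ and $a_{\tau+\varepsilon}$, for which $v=e^{i\varepsilon h}$, and take imaginary parts:
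\begin{equation}\label{step}
\Tr\big((\varphi(a_{\tau+\varepsilon})-\varphi(a_\tau))\sin(\varepsilon h)\big)=\Sigma_{a_\tau,a_{\tau+\varepsilon}}[(\varphi(t)-\varphi(s))\sin(t-s)].
\end{equation}
Fix $\theta'\in(\theta,\pi)$. For small $\varepsilon$, all the terms of this sum have $|t-s|\le\theta'$. Since $\varphi'=\frac{4(p-1)}{p^2}(m')^2$, the Cauchy--Schwarz inequality gives
$$
(\varphi(t)-\varphi(s))(t-s)\ge\frac{4(p-1)}{p^2}(m(t)-m(s))^2 .
$$
Also $\|\sin(\varepsilon h)-\varepsilon h\|_p=O(\varepsilon^3)$. Thus (\ref{step}) implies, uniformly in $\tau$,
$$
g(\tau+\varepsilon)-g(\tau)\ge\frac{C_{\theta'}}{\varepsilon}\|m(a_{\tau+\varepsilon})-m(a_\tau)\|_2^2-O(\varepsilon^2).
$$
Divide an interval $[\tau_1,\tau_2]$ into $n$ equal parts, add these inequalities, and use $n\sum_{j=1}^n\|x_j\|_2^2\ge\|\sum_{j=1}^n x_j\|_2^2$. Letting $n\to\infty$ and then $\theta'\to\theta$, we get
$$
g(\tau_2)-g(\tau_1)\ge\frac{C_\theta}{\tau_2-\tau_1}\|m(a_{\tau_2})-m(a_{\tau_1})\|_2^2 .
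$$
So $g$ is nondecreasing, and the case $[\tau_1,\tau_2]=[0,1]$ is (\ref{monotone}).
\end{proof}

\section{Minimality in $\oo$: the injectivity radius}

In this section the isotropy group is arbitrary. As in \cite{alr,lar26}, we use convexity along geodesics contained in a coset. Fix $u\in\upe$ and let
$$
S=\{a\in\bp_h:\ \|a\|_p<R_p,\ e^{ia}\in uG\}.
$$
By (\ref{spread}), $S\subset\Omega$. Note that $e^{ih(a,b)}\in G$ for $a,b\in S$.

\begin{lem}\label{components}
Two elements $a,b\in S$ lie in the same path component of $S$ if and only if $ih(a,b)\in\g$. This is the case if $\|b-a\|_p<\rho$.
\end{lem}
\begin{proof}
If $ih(a,b)\in\g$, the curve $a_\tau$ of Theorem \ref{convex} lies in $S$, by convexity. The last assertion follows from $\|h(a,b)\|_p\le\|b-a\|_p$ and the definition of $\rho$.

Conversely, let $b_t$ be a path in $S$ from $a$ to $b$, and put $y_t=ih(a,b_t)$. The set of $t$ with $y_t\in\g$ is closed and contains $0$. To see that it is open, suppose that $y=y_{t_0}\in\g$. For small $\zeta\in\bp_{ah}$ let $\Psi(\zeta)=\log(e^{-y}e^{y+\zeta})$. Since $\rho>0$, $\Psi$ maps small elements of $\g$ into $\g$. Its differential at $0$ is $F(\ad y)$, where $F(\lambda)=(1-e^{-\lambda})/\lambda$ and $\ad y=[y,\cdot\,]$. Now $\|\ad y\|\le\omega(-iy)<2\pi$, and $1/F$ is a real power series with radius of convergence $2\pi$. So $F(\ad y)$ is invertible both on $\bp_{ah}$ and on the closed Lie algebra $\g$. Hence $\Psi$ and $\Psi|_\g$ are both local diffeomorphisms at $0$. It follows that, for small $\zeta$, $\Psi(\zeta)\in\g$ implies $\zeta\in\g$.

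For $t$ near $t_0$, the element $\Psi(y_t-y)$ is small and its exponential lies in $G$, so it belongs to $\g$. Therefore $y_t\in\g$.
\end{proof}

\begin{prop}\label{critical}
Each path component $C$ of $S$ contains exactly one horizontal element. The $p$-norm attains its infimum over $C$ at this element, and nowhere else.
\end{prop}
\begin{proof}
Let $\mu$ be the infimum, fix $\mu<r<R_p$, and take $a_n\in C$ with $r\ge\|a_n\|_p\to\mu$. Let $y\in\g$ with $\|y\|_p<R_p-r$. By (\ref{product}), $N(e^{ia_n}e^{ty})<R_p<\pi$ for $t\in[0,1]$. So $-i\log(e^{ia_n}e^{ty})$ is a path in $S$ starting at $a_n$, and
$$
\|ia_n+y\|_p\ge N(e^{ia_n}e^y)\ge\mu .
$$
Thus Lemma \ref{almost} applies. By Lemmas \ref{branch} and \ref{components}, the elements $ih(a_n,a_l)$ form a bounded subset of $\g$. Then (\ref{monotone}), with $\theta=\pi r/R_p$, shows that $m(a_n)$ is a Cauchy sequence in $\mathcal B_2(\h)$.

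Write its limit as $m(a)$, with $a\in\bp_h$. Then $\|a\|_p=\mu$. As $m^{-1}$ is continuous, $a_n\to a$ in operator norm, hence weakly in $\bp$. By uniform convexity, $\|a_n-a\|_p\to0$. So $a\in S$, and $a\in C$ by Lemma \ref{components}. The infimum is therefore attained.

The first part of the argument, applied to a constant sequence, shows that every minimizer is horizontal. If $a,b\in C$ are both horizontal, the left side of (\ref{monotone}) vanishes, and so $a=b$.
\end{proof}

\begin{teo}\label{radius}
Let $1<p<\infty$ and $R=\min\{\rho/2,R_p\}$.
\begin{enumerate}
\item Let $z$ be a minimal lifting. Then $\delta_z$ is minimal if $\|z\|_p\le R$, and uniquely minimal if $\|z\|_p<R$.
\item If $d(x,x')<R$, then $x'=e^z\cdot x$ for exactly one minimal lifting $z$ with $\|z\|_p<R$.
\item If $\rho<2R_p$, then $\inj(\oo)=\rho/2$.
\end{enumerate}
\end{teo}
\begin{proof}
Suppose that $d(x,u\cdot x)<R$. By Lemma \ref{coset}, the set $S$ has elements of $p$-norm less than $R$. Any two of them differ by less than $\rho$, so they all lie in one component. By Proposition \ref{critical}, exactly one of them, say $a$, is horizontal, and $e^{ia}$ is the only minimizer of $N$ on $uG$. By Lemma \ref{coset}, this proves 2, and also 1 when $\|z\|_p<R$ (take $u=e^z$). If $\|z\|_p=R$, then $d(x,e^{tz}\cdot x)=tR$ for $0\le t<1$, and we let $t\to1$.

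To prove 3, take any $y=ih\notin\g$ with $e^y\in G$ and $\|y\|_p<2R_p$. Let $u=e^{y/2}$. Then $\pm h/2\in S$, and $h(-h/2,h/2)=h$ by the uniqueness in Lemma \ref{branch}. So these two points lie in different components of $S$. Proposition \ref{critical} gives minimal liftings $z\ne z'$ with
$$
e^z\cdot x=e^{z'}\cdot x,\qquad\|z'\|_p\le\|z\|_p\le\|y\|_p/2 .
$$
If $\delta_z$ were uniquely minimal, then $\delta_{z'}$ would be a reparametrization of it. Both curves have constant speed, so they would coincide, and $z,z'$ would be minimal liftings of the same vector. This is impossible. Hence $\inj(\oo)\le\|y\|_p/2$, and we take the infimum over $y$.
\end{proof}

\begin{rem}\label{small}
Let $G$ be the circle $\{\diag(e^{int},e^{it},1,1,\dots):t\in\mathbb R\}$, with $n\ge5$ an integer, and let $\oo=\upe/G$. The element $y=\diag(0,2\pi i/n,0,\dots)$ shows that $\rho\le2\pi/n$. Hence $\inj(\oo)\le\pi/n$, and no positive radius is valid for all locally exponential isotropy groups. In the proof of \cite[Theorem 4.9]{alr}, the short geodesic between two points of a coset, both within $\pi/4$ of the identity, is assumed to lie in the coset. This is the role of the hypothesis $\rho\ge\pi/2$. By Theorem \ref{radius}, it is necessary and sufficient for $\inj(\oo)\ge\pi/4$.
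\end{rem}

Suppose now that the isotropy is associative. If $y\in\A$ is normal and $\psi$ is continuous on $\sigma(y)$, then $y\psi(y)\in\A$, as one sees by approximating $\psi$ uniformly by polynomials in $\lambda$ and $\bar\lambda$.

\begin{coro}\label{orbits}
If $\oo$ has associative isotropy, then $\rho\ge2R_p$, and Theorem \ref{radius} holds with $R=R_p$. If $A$ is self-adjoint with at least two distinct eigenvalues, then $\inj(\oo_A)=2^{1/p}\pi/2$.
\end{coro}
\begin{proof}
Let $v=e^{ih}\in G$ with $\|h\|_p<2R_p$. By (\ref{spread}), $\omega(h)<2\pi$. So $ih=\log_Iv$ for a suitable $I$, and $\log_I1=0$. Thus $ih=(v-1)\psi(v-1)$ with $\psi$ continuous, and $ih\in\g$.

Let $\xi,\eta$ be unit eigenvectors of $A$ for distinct eigenvalues. Define $z\xi=\frac\pi2\eta$, $z\eta=-\frac\pi2\xi$, and $z=0$ on $\{\xi,\eta\}^\perp$. Then $\|z\|_p=R_p$. The operator $\varphi(-iz)$ is a multiple of $z$, and $\Tr(zy)=0$ if $y$ commutes with $A$. So $z$ is a minimal lifting. Since $e^{2z}$ commutes with $A$, the curves $\delta_{tz}$ and $\delta_{(t-2)z}$ have the same endpoints. The second one is shorter for every $t>1$.
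\end{proof}

\section{Minimality in $\oo$: spectral conditions}

If only the spectrum of $z$ is restricted, a competitor in $e^zG$ may lie outside the region of convexity. We therefore compare the two points directly, using that $v-1\in\A$ for every $v\in G$. The tangent line of $|t|^p$ is replaced by a trigonometric function. For $0<\theta<\pi$ put
$$
K_\theta(\tau)=\sin\tau+(1-\cos\tau)\cot\theta=\frac{\cos\theta-\cos(\theta+\tau)}{\sin\theta},
$$
and consider the condition
\begin{equation}\label{cond}
p\ \ge\ \max\Big\{\theta\cot\frac\theta2,\ (\pi-\theta)\cot\frac{\pi-\theta}2\Big\}.
\end{equation}
It holds for every $\theta$ if $p\ge2$. For $\theta=\pi/2$ it reads $p\ge\pi/2$.

\begin{lem}\label{scalar}
Assume (\ref{cond}). Then for $\theta-\pi\le s\le\theta$ and all $t\in\mathbb R$,
\begin{equation}\label{support}
|t|^p-|s|^p\ge p\,\varphi(s)K_\theta(t-s).
\end{equation}
The inequality is strict if $\theta-\pi<s<\theta$ and $t\ne s$.
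\end{lem}
\begin{proof}
For $s=\theta$ we must show that
$$
D(t)=|t|^p-\theta^p-\frac{p\,\theta^{p-1}}{\sin\theta}(\cos\theta-\cos t)\ge0 .
$$
Since the cosine is even and periodic, it is enough to take $0\le t\le\pi$. On $(0,\pi)$ we have $D'(t)=p\,(g(t)-g(\theta))\sin t$, with $g(t)=t^{p-1}/\sin t$. The function $tg'(t)/g(t)=p-1-t\cot t$ is increasing. By (\ref{cond}), its value at $\theta$ is at least
$$
\theta\cot\frac\theta2-\theta\cot\theta-1=\frac{\theta}{\sin\theta}-1>0 .
$$
So $g$ decreases on a possibly empty initial interval, and then increases on an interval containing $\theta$ in its interior. Thus $D$ increases on $[\theta,\pi]$. On $(0,\theta)$, $D'$ is either negative, or first positive and then negative. Hence the minimum of $D$ is attained at $0$ or at $\theta$. Now $D(\theta)=0$, and $D(0)=\theta^{p-1}(p\tan\frac\theta2-\theta)\ge0$ by (\ref{cond}).

Next let $0<s<\theta$ and $\tau=t-s\ne0$. The function $\psi(r)=|1+r|^p-1$ is strictly convex and vanishes at $0$, so $s\psi(\tau/s)$ is strictly decreasing in $s>0$. By the case already proved,
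$$
\frac{|s+\tau|^p-s^p}{s^{p-1}}=s\psi(\tau/s)>\theta\psi(\tau/\theta)\ge pK_\theta(\tau).
$$
The case $s=0$ is trivial. The case $s<0$ follows on replacing $(s,t,\theta)$ by $(-s,-t,\pi-\theta)$, because $K_{\pi-\theta}(-\tau)=-K_\theta(\tau)$.
\end{proof}

\begin{teo}\label{spectral}
Let $\oo$ have associative isotropy and let $z=ia$ be a minimal lifting. If (\ref{cond}) holds and $\sigma(a)\subset[\theta-\pi,\theta]$, then $\delta_z$ is minimal. It is uniquely minimal if $\sigma(a)\subset(\theta-\pi,\theta)$. In particular:
\begin{enumerate}
\item If $p\ge2$, then $\delta_z$ is minimal when $\omega(a)\le\pi$, and uniquely minimal when $\omega(a)<\pi$.
\item If $p\ge\pi/2$, then $\delta_z$ is minimal when $\|z\|\le\pi/2$, and uniquely minimal when $\|z\|<\pi/2$.
\end{enumerate}
\end{teo}
\begin{proof}
Let $v\in G$, and write $e^{ia}v=e^{ib}$ with $\|b\|\le\pi$. Since $a$ is horizontal and $v-1\in\A=\g+i\g$, Lemma \ref{klein} gives
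$$
\Sigma_{a,b}[\varphi(s)(e^{i(t-s)}-1)]=\Tr(\varphi(a)(v-1))=0 .
$$
The function $K_\theta(\tau)$ is a linear combination of the real and imaginary parts of $e^{i\tau}-1$. Therefore
$$
\|b\|_p^p-\|a\|_p^p=\Sigma_{a,b}\big[\,|t|^p-|s|^p-p\,\varphi(s)K_\theta(t-s)\big]\ge0,
$$
by Lemma \ref{scalar}. So $e^{ia}$ minimizes $N$ on its coset. Suppose that $\sigma(a)\subset(\theta-\pi,\theta)$ and that equality holds. Then $s_j=t_l$ whenever $\langle\eta_l,\xi_j\rangle\ne0$, which means that $a=b$. Lemma \ref{coset} now gives the first two assertions.

Item 2 is the case $\theta=\pi/2$. If $\omega(a)<\pi$, then $J(a)\subset(\theta-\pi,\theta)$ for some $\theta$, and $0<\theta<\pi$ because $0\in J(a)$. This proves item 1 when $\omega(a)<\pi$. If $\omega(a)=\pi$, apply it to $tz$ and let $t\to1^-$.
\end{proof}

The minimal lifting in the proof of Corollary \ref{orbits} has $\|z\|=\pi/2$ and $\omega(-iz)=\pi$. So neither constant can be increased in any orbit $\oo_A$ with at least two distinct eigenvalues. The range of exponents in item 2 is also exact.

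\begin{prop}\label{threshold}
Let $1<p<\pi/2$. There exist a self-adjoint operator $A$ of finite rank and a minimal lifting $z$ at $A\in\oo_A$ such that $\|z\|<\pi/2$ and $\delta_z$ is not minimal.
\end{prop}
\begin{proof}
Let $n\ge2$, $\beta_0=0$ and $\beta_1=\dots=\beta_n=\frac\pi2+\arcsin\frac1n$. On a subspace $\h_0\subset\h$ of dimension $2n+2$, consider the self-adjoint unitaries
$$
V=\bigoplus_{j=0}^n\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
W=\bigoplus_{j=0}^n\begin{pmatrix}\cos\beta_j&\sin\beta_j\\ \sin\beta_j&-\cos\beta_j\end{pmatrix}.
$$
The eigenvalues of $VW$ are $e^{\pm i\beta_j}$, so $\Tr(VW)=2\sum_j\cos\beta_j=0$. Also $\Tr V=0$. Hence the compressions of $V$ to the two eigenspaces of $W$ have trace zero. A hermitian matrix of trace zero has zero diagonal in some orthonormal basis, namely the discrete Fourier transform of an eigenbasis. Thus $\h_0$ has an orthonormal basis in which $W$ is diagonal and $V$ has zero diagonal.

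Let $A$ be diagonal in this basis, with distinct nonzero real entries, and let $A=0$ on $\h_0^\perp$. The operator $a=\frac\pi2V\oplus0$ is horizontal, since $\varphi(a)$ is a multiple of $a$. The unitary $v=(-iW)\oplus1$ lies in $G$, and $e^{ia}v=VW\oplus1$. Consequently
$$
N(e^{ia}v)^p-\|a\|_p^p=2n\Big(\frac\pi2+\arcsin\frac1n\Big)^p-(2n+2)\Big(\frac\pi2\Big)^p .
$$
As $n\to\infty$ this tends to $2(\pi/2)^{p-1}(p-\pi/2)<0$. So for large $n$ we have $d(A,e^{ia}\cdot A)<\|a\|_p$. The strict inequality persists when $a$ is replaced by $ta$, with $t<1$ close to $1$. Take $z=ita$.
\end{proof}

\section{Minimality in $\oo$: given endpoints}

By Lemma \ref{coset}, we must show that $N$ attains its infimum on each coset. Bounded subsets of a coset need not be precompact, but we shall see that minimizing sequences are precompact in the operator norm. The reason is that $\varphi(t)\sin t\ge0$ on $[-\pi,\pi]$.

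\begin{teo}\label{hopf}
Let $1<p<\infty$ and let $\oo$ have associative isotropy. For any $x,x'\in\oo$ there is a minimal lifting $z$ at $x$, with $\|z\|\le\pi$, such that $\delta_z$ is a minimal curve from $x$ to $x'$. In particular this holds in the unitary orbit of every bounded self-adjoint operator.
\end{teo}
\begin{proof}
Let $x'=u\cdot x$ and $\mu=d(x,x')$. Choose $v_n\in G$ with
$$
w_n=uv_n=e^{ib_n},\qquad\|b_n\|\le\pi,\qquad\|b_n\|_p\to\mu .
$$
The sequence $v_n-1$ is bounded in $\A$. Let $c_n\in\bp_h$ be \emph{any} operators with $e^{ic_n}=w_n$ and $\|c_n\|_p\to\mu$. By (\ref{product}), $\|ic_n+y\|_p\ge N(w_ne^y)\ge\mu$ for $y\in\g$. Hence, by Lemma \ref{almost},
\begin{equation}\label{asym}
\Tr(\varphi(c_n)y)\to0\quad\hbox{uniformly for $y$ in bounded subsets of }\A .
\end{equation}

The projections in $\A$ have finite rank, and include the spectral projections of the hermitian elements of $\A$ for nonzero eigenvalues. They form a directed set, since the range projection of $e+e'$ lies in $\A$ if the projections $e,e'$ do. Their supremum $P$ satisfies $Py=yP=y$ for all $y\in\A$. For a projection $e\in\A$ put
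$$
E=P-e,\qquad\varepsilon=\|E(u-1)\|_p .
$$
As $e$ increases, $E\to0$ strongly, so $\varepsilon$ can be made arbitrarily small.

\medskip
\emph{Step 1: eigenvalues near $\pm\pi$.} List the eigenvalues $t_{n,1},t_{n,2},\dots$ of $b_n$ by decreasing modulus, with orthonormal eigenvectors $\xi_{n,j}$. Passing to a subsequence, we may suppose that $|t_{n,j}|$ converges for each $j$. Only a finite number $l\ge0$ of the limits equal $\pi$, because $\|b_n\|_p$ is bounded. Discarding finitely many $n$, we find $\theta<\pi$ such that $|t_{n,j}|\le\theta$ for all $n$ and all $j>l$. These choices do not depend on $e$.

Fix $j\le l$. Let $c_n$ be obtained from $b_n$ by changing the eigenvalue at $\xi_{n,j}$ to $t_{n,j}-2\pi\sgn t_{n,j}$. Then (\ref{asym}) holds for both $b_n$ and $c_n$. The difference $\varphi(b_n)-\varphi(c_n)$ is the projection onto $\mathbb C\xi_{n,j}$, multiplied by a number whose modulus tends to $2\pi^{p-1}$. Taking $y=v_n-1$ we get $\langle(v_n-1)\xi_{n,j},\xi_{n,j}\rangle\to0$, and so $v_n\xi_{n,j}-\xi_{n,j}\to0$. On the other hand $uv_n\xi_{n,j}+\xi_{n,j}\to0$. Hence $(u-1)\xi_{n,j}+2\xi_{n,j}\to0$, and
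\begin{equation}\label{top}
\limsup_n\|E\xi_{n,j}\|\le\varepsilon/2\qquad(j\le l).
\end{equation}

\emph{Step 2: the other eigenvalues.} We have
\begin{equation}\label{split}
E(w_n-1)=E(v_n-1)+E(u-1)v_n ,
\end{equation}
and $E(v_n-1)=(v_n-1)-e(v_n-1)$ is a bounded sequence in $\A$. By (\ref{asym}) and H\"older's inequality,
$$
\limsup_n|\Tr(\varphi(b_n)E(w_n-1))|\le\mu^{p-1}\varepsilon .
$$
The imaginary part of this trace is $\Tr(E\varphi(b_n)\sin b_n)$. Now $\varphi(t)\sin t$ is nonnegative for $|t|\le\pi$, and is at least $\frac{\sin\theta}{\theta}|t|^p$ for $|t|\le\theta$. Together with (\ref{top}), this gives
$$
\limsup_n\Tr(E|b_n|^p)\le\frac{\theta}{\sin\theta}\,\mu^{p-1}\varepsilon+\frac{l\pi^p\varepsilon^2}{4}=:\varepsilon_1^p .
$$

\emph{Step 3: compactness.} Let $\xi$ be a unit vector in the range of $E$. By the bound $|e^{it}-1|^2\le2|t|$ and Jensen's inequality,
$$
\|(w_n^*-1)\xi\|^2\le2\langle|b_n|\xi,\xi\rangle\le2\langle|b_n|^p\xi,\xi\rangle^{1/p}\le2\Tr(E|b_n|^p)^{1/p}.
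$$
Using (\ref{split}), we obtain $\limsup_n\|E(v_n-1)\|\le\sqrt{2\varepsilon_1}+\varepsilon$. As $v_n-1$ is normal, $\|(v_n-1)E\|=\|E(v_n-1)\|$. Moreover
$$
(v_n-1)-e(v_n-1)e=E(v_n-1)+e(v_n-1)E .
$$
Therefore
$$
\limsup_n\|(v_n-1)-e(v_n-1)e\|\le2(\sqrt{2\varepsilon_1}+\varepsilon).
$$
The right side is arbitrarily small for suitable $e$, and $e(v_n-1)e$ is a bounded sequence in a finite dimensional space. So $\{v_n\}$ is totally bounded in the operator norm, and a subsequence converges to a unitary $v$.

Along this subsequence $v_n-1\to v-1$ weakly in $\bp$, because $v_n-1$ is bounded there. Hence $v-1\in\A$, that is, $v\in G$. By lower semicontinuity $N(uv)\le\mu$, and Lemma \ref{coset} finishes the proof.
\end{proof}

\begin{rem}\label{nohopf}
For arbitrary isotropy groups the local statement of Theorem \ref{radius} holds, but the global one does not. Let $\alpha=2\pi/3$. We consider diagonal operators with respect to an orthonormal sequence, extended by the identity on its orthogonal complement. Let $G$ consist of the operators $\diag(e^{ik_n\alpha})$, where $k_n\in\{0,\pm1\}$, finitely many $k_n$ are nonzero, and $\sum k_n\equiv0\pmod3$. This is a discrete subgroup of $\upe$. Put $\oo=\upe/G$.

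Choose $0<\varepsilon_n<\pi/3$ with $M=\sum\varepsilon_n^p<\infty$, so small that $(\alpha-\varepsilon_n)^p-\varepsilon_n^p>\frac12\alpha^p$. The operators $w=\diag(e^{i(k_n\alpha+\varepsilon_n)})$, with $k_n$ as before but $\sum k_n\equiv1\pmod3$, form a coset of $G$. On it,
$$
N(w)^p=M+\sum_{k_n\ne0}\big(|k_n\alpha+\varepsilon_n|^p-\varepsilon_n^p\big).
$$
If the sum has two or more terms, it exceeds $\alpha^p$. If it has one term, then $k_n=1$ and the sum is $(\alpha+\varepsilon_n)^p-\varepsilon_n^p$. This also exceeds $\alpha^p$, and tends to $\alpha^p$ as $n\to\infty$. So the infimum is not attained. By Lemma \ref{coset}, no minimal curve joins this coset to the base point.
\end{rem}

\section{Open problem: spectral conditions for $p<2$}

For $\pi/2\le p<2$ we do not know whether $\omega(-iz)\le\pi$ implies minimality. For $1<p<\pi/2$ we do not know the best bound on $\|z\|$ which implies minimality in all unitary orbits. It is less than $\pi/2$ by Proposition \ref{threshold}, and it is positive by the following result.

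\begin{prop}
Let $1<p<\pi/2$ and let $\oo$ have associative isotropy. If $z$ is a minimal lifting with $\|z\|\le\sqrt{3(p-1)}$, then $\delta_z$ is minimal.
\end{prop}
\begin{proof}
By the proof of Theorem \ref{spectral} and symmetry, it suffices to show that $|t|^p-s^p\ge ps^{p-1}\sin(t-s)$ for $0<s\le\sqrt{3(p-1)}$ and $|t|\le\pi$. Since $s<\pi/2$, replacing $t$ by $|t|$ does not decrease the right side, so we may take $t\ge0$. For $t\ge s$ the inequality follows from the convexity of $t^p$. For $t=s-\tau$ with $0\le\tau\le s$, Taylor's formula and $s\tau\le3(p-1)$ give
$$
\frac{t^p-s^p}{ps^{p-1}}\ge-\tau+\frac{p-1}{2s}\,\tau^2\ge-\tau+\frac{\tau^3}{6}\ge-\sin\tau .
$$
This is the required inequality.
\end{proof}

\end{document}
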